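\documentclass[12pt]{amsart}
\usepackage{fullpage,url}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Frac}{Frac}
\newcommand{\hhat}{\hat{h}}
\newcommand{\Kalg}{K^{\mathrm{alg}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\title{The local Lehmer inequality for Drinfeld modules by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ghioca's lower bound for the positive values of the local heights of a Drinfeld module. The proof also yields the best possible exponent.
\end{abstract}

\maketitle

\section{Introduction}
\footnotetext[1]{2020 Mathematics Subject Classification: Primary 11G09; Secondary 11G50.}

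Throughout, $q$ is a power of a prime $p$. We fix a smooth projective curve over $\F_q$ with a closed point $\infty$, and $A$ is its ring of functions regular away from $\infty$. The field $K$ is finitely generated over $\F_q$ and comes with an $\F_q$-algebra map $i:A\to K$. We write $K\{\tau\}$ for the ring of $\F_q$-linear polynomials over $K$ under composition, where $\tau(X)=X^q$.

By a Drinfeld module we mean an $\F_q$-algebra map $\phi:A\to K\{\tau\}$, with image not contained in $K$, such that each $\phi_a$ has linear term $i(a)X$. Then $\phi_a$ has degree greater than $1$ in $X$ for every nonconstant $a$ (see \cite[Chapter 4]{Goss}). The characteristic of $\phi$ is generic if $i$ is injective, and finite otherwise.

The canonical height $\hhat$ of $\phi$ is a sum of nonnegative local heights $\hhat_v$, whose definition is recalled in Section~\ref{S:heights}. Lehmer's problem for $\hhat$ goes back to Denis \cite{Den}.

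\begin{conjecture}
There is $C=C(\phi)>0$ such that $\hhat(x)\ge C/[K(x):K]$ whenever $x\in\Kalg$ is not a torsion point of $\phi$.
\end{conjecture}

For results in this direction see \cite{GhMW} and \cite{BG}. Ghioca \cite{Gh} showed that the same inequality can fail for the positive values of a single local height. In finite characteristic he proved the following substitute, with a larger exponent $k$ \cite[Theorem 1.4]{Gh}.

\begin{theorem}\label{T:main}
Let $\phi:A\to K\{\tau\}$ have finite characteristic. Fix $0\ne t\in\ker(i)$, write $\phi_t=\sum_{j=r_0}^{r}a_j\tau^j$ with $1\le r_0\le r$ and $a_{r_0}a_r\ne0$, and put
\[
k=\frac{r(r-r_0+1)}{r_0}.
\]
There is $C>0$, depending only on $\phi$, with the following property. Let $x\in\Kalg$ have degree $d$ over $K$, and let $v\in M_{K(x)}$ have ramification index $e$ over $K$. If $\hhat_v(x)>0$, then
\[
\hhat_v(x)\ge\frac{C}{e^{k-1}d}.
\]
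\end{theorem}

Since $e\le d$, it follows that $\hhat_v(x)\ge C/d^k$, which is \cite[Theorem 1.3]{Gh}.

The proof in \cite{Gh} follows the forward orbit of $x$. It records every valuation and every angular component at which the terms of $\phi_t$ may cancel, pulls these exceptional sets back along the orbit, and avoids them by an induction on subspaces. It takes fourteen lemmas and gives the exponent $(r^6-2r^5+5r^4-4r^3+4r^2+4r)/(4r_0)$.

We take preimages in $\Kalg$ instead, and then cancellation never has to be examined. Every point has a small preimage under $\phi_t$, so a point of small local height lies close to the finite group $\ker\phi_{t^n}$. If $\hhat_v(x)$ is very small, two of the points $\phi_b(x)$ lie close to the same element of this group. Their difference belongs to $K(x)$, where the valuation is discrete, and this forces it into a disc on which the local height vanishes.

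Several ingredients are known. Lemma~\ref{L:height} is standard (see \cite{Poo}). The disc just mentioned, and the idea of replacing $x$ by $\phi_b(x)$ with $\deg b$ of the order of $\log e$, come from \cite{Gh}. The closest later work is Ingram's, in generic characteristic. In \cite[Section 3]{InJ} he shows with a Newton polygon that iterated preimages approach this disc, in order to identify the identity component of the filled Julia set. Lemma~\ref{L:size}(c) is a one-step form of that observation. In \cite[Section 4]{InH} he uses the pigeonhole principle over $\ker\phi_t\times\ker\phi_t$ to find points at which no cancellation occurs. What we add is Lemma~\ref{L:box}, a single count over the kernel of a high iterate. All three lemmas are proved below.

Example~\ref{E:sharp} shows, for all $q$, $r_0$ and $r$, that the exponent in Theorem~\ref{T:main} cannot be lowered in general. We have found neither this exponent nor the example in the literature. The same method gives the other theorems of \cite{Gh}: the exponent $r/r_0$ when $p\nmid e$ (Theorem~\ref{T:tame}), and the bounds in generic characteristic away from $\infty$ (Theorem~\ref{T:generic}).

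\section{Local heights of a Drinfeld module}\label{S:heights}

We use the normalizations of \cite{Gh}. Fix a normal projective variety with function field $K$, embedded in a projective space. For a finite extension $L$ of $K$, let $M_L$ be the set of valuations, with value group $\Z$, given by the prime divisors of its normalization in $L$. Suppose that $v\in M_L$ lies over $v_0\in M_K$ with ramification index $e$ and residue degree $f$, and let $\deg(v_0)\ge1$ be the projective degree of the divisor $v_0$. The local height of $x\in L$ is
\[
\hhat_v(x)=\frac{\deg(v_0)f}{[L:K]}\lim_{n\to\infty}\frac{\max\{0,-v(\phi_{a^n}(x))\}}{\deg\phi_{a^n}}.
\]
Here $a\in A$ is nonconstant, and the value does not depend on its choice \cite{Poo,Wan}.

Let $\phi$, $t$, $x$, $d$, $v$ and $e$ be as in Theorem~\ref{T:main}, and let $L=K(x)$. An element of $K^*$ has finitely many zeros and poles, so there is $H\ge1$, depending only on $\phi_t$, such that
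\[
|v_0(a_j)|\le H\quad\text{for all $v_0\in M_K$ and all nonzero $a_j$.}
\]
Extend $v/e$ to a valuation $w$ of $\Kalg$. Thus $w|_K=v_0$ and $w(L^*)=\frac1e\Z$. For $y\in\Kalg$ put
\[
G(y)=\lim_{n\to\infty}q^{-rn}\max\{0,-w(\phi_{t^n}(y))\}.
\]
Taking $a=t$ in the definition of the local height, we get
\begin{equation}\label{E:hG}
\hhat_v(x)=\frac{\deg(v_0)fe}{d}\,G(x)\ge\frac ed\,G(x).
\end{equation}

\begin{lemma}\label{L:height}
The limit $G(y)$ exists for every $y\in\Kalg$. If $w(y)<-2H$, then $G(y)>1$. For $0\ne b\in\F_q[t]$ we have $G(\phi_b(y))=q^{r\deg b}G(y)$, where $\deg b$ is the degree in $t$.
\end{lemma}

\begin{proof}
Suppose that $w(y)<-2H$. Then $a_ry^{q^r}$ has strictly smaller valuation than the other terms of $\phi_t(y)$, so $w(\phi_t(y))=q^rw(y)+w(a_r)<w(y)$. Iterating gives
\[
G(y)=-w(y)-\frac{w(a_r)}{q^r-1}>H\ge1.
\]
So the limit exists if the orbit of $y$ meets the region $w<-2H$. Otherwise it is $0$.

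The definition gives $G(\phi_t(y))=q^rG(y)$, $G(cy)=G(y)$ for $c\in\F_q^*$, and $G(y+z)\le\max\{G(y),G(z)\}$. As usual, equality holds in the last relation when $G(y)\ne G(z)$. The formula for $G(\phi_b(y))$ follows by writing $b$ as a sum of monomials.
\end{proof}

Let $N$ be the largest of the numbers $-w(a_j)/(q^j-1)$ with $r_0\le j\le r$ and $a_j\ne0$, and let $s$ be an index at which it is attained. We measure the size of $y\in\Kalg$ by
\[
\ell(y)=N-w(y),\qquad \ell(0)=-\infty.
\]
Then $\ell(y\pm z)\le\max\{\ell(y),\ell(z)\}$, and the choice of $N$ says that
\begin{equation}\label{E:terms}
\ell(a_jy^{q^j})\le q^j\ell(y)\quad\text{for $r_0\le j\le r$, with equality for $j=s$.}
\end{equation}

\begin{lemma}\label{L:size}
Let $y\in\Kalg$.
\begin{itemize}
\item[(a)] If $\ell(y)\le0$, then $G(y)=0$.
\item[(b)] If $G(y)\le1$, then $\ell(y)\le3H$.
\item[(c)] If $\lambda\ge0$ and $\ell(y)\le\lambda$, then $y=\phi_t(z)$ for some $z\in\Kalg$ with $\ell(z)\le\lambda q^{-r_0}$.
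\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E:terms}, $\phi_t$ maps the disc $\{\ell\le0\}$ into itself, which gives (a). Part (b) follows from Lemma~\ref{L:height}, because $N\le H$.

For (c) we may assume $y\ne0$. Factor $1-\phi_t(X)/y=\prod_\nu(1-X/z_\nu)$, and let $z$ be a root of largest valuation. The coefficient $-a_s/y$ of $X^{q^s}$ is a sum of products of $q^s$ of the elements $-1/z_\nu$, so $w(a_s/y)\ge-q^sw(z)$. Hence $q^s\ell(z)=\ell(a_sz^{q^s})\le\ell(y)\le\lambda$. As $s\ge r_0$, this proves (c).
\end{proof}

\section{The local Lehmer inequality}

We keep the notation of Section~\ref{S:heights} and put $\rho=r-r_0$, so that $k=r(\rho+1)/r_0$.

\begin{lemma}\label{L:box}
Let $n\ge1$ and suppose that $G(x)\le q^{-r(\rho+1)n}$. Then there is a nonzero $b\in\F_q[t]$ with $\deg b\le\rho n$ and $\ell(\phi_b(x))\le3Hq^{-r_0n}$.
\end{lemma}

\begin{proof}
Let $b$ run through the $q^{\rho n+1}$ polynomials of degree at most $\rho n$, including $0$. By Lemma~\ref{L:height}, each point $y_b=\phi_{t^n}(\phi_b(x))$ has $G(y_b)\le1$. So $\ell(y_b)\le3H$ by Lemma~\ref{L:size}(b). Applying Lemma~\ref{L:size}(c) $n$ times, we find $z_b\in\Kalg$ with
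\[
\phi_{t^n}(z_b)=y_b\qquad\text{and}\qquad\ell(z_b)\le3Hq^{-r_0n}.
\]
The points $\phi_b(x)-z_b$ lie in $\ker\phi_{t^n}$. This group has at most $q^{\rho n}$ elements, because $\phi_{t^n}$ is a polynomial of degree $q^{\rho n}$ in $X^{q^{r_0n}}$. So two distinct polynomials $b_1$ and $b_2$ give the same point. Then $\phi_{b_1-b_2}(x)=z_{b_1}-z_{b_2}$, and $b_1-b_2$ is the required polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:hG} we have $G(x)>0$. For every nonzero $b\in\F_q[t]$, Lemma~\ref{L:height} gives $G(\phi_b(x))>0$, so $\ell(\phi_b(x))>0$ by Lemma~\ref{L:size}(a). Since $N\in\frac1{q^s-1}\Z$ and $w(\phi_b(x))\in\frac1e\Z$, it follows that
\begin{equation}\label{E:gap}
\ell(\phi_b(x))>\frac1{q^re}\qquad\text{for all }0\ne b\in\F_q[t].
\end{equation}
Choose $n\ge1$ with
\begin{equation}\label{E:n}
3Hq^re\le q^{r_0n}<3Hq^{2r}e.
\end{equation}
By \eqref{E:gap}, the conclusion of Lemma~\ref{L:box} fails for this $n$. Therefore
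\[
G(x)>q^{-r(\rho+1)n}=(q^{r_0n})^{-k}>(3Hq^{2r}e)^{-k},
\]
and \eqref{E:hG} gives the theorem with $C=(3Hq^{2r})^{-k}$.
\end{proof}

The rest of the paper consists of complements. We first show that the exponent $k$ is attained.

\begin{example}\label{E:sharp}
Let $1\le r_0\le r$ be arbitrary. Take $A=\F_q[t]$ and $K=\F_{q^{\rho+1}}(\theta)$, the function field of the projective line, and let $v_0$ be the place $\theta=0$. Let $\omega$ generate the group $\F_{q^{\rho+1}}^*$, and let $\Lambda$ be the $\F_q$-span of the $\omega^j$ with $0\le j<\rho$. Then $\Lambda$ has dimension $\rho$ and $\omega^\rho\notin\Lambda$. The polynomial
\[
P(X)=X\prod_{0\ne\alpha\in\Lambda}(1-X/\alpha)
\]
is $\F_q$-linear of degree $q^\rho$, with coefficients in $\F_{q^{\rho+1}}$. Define $\phi$ by
\[
\phi_t(X)=\theta^{-1}P(\theta X^{q^{r_0}}).
\]
Let $n$ be a positive multiple of $\rho+1$, put $Q=q^{r_0n}$, and let $x$ satisfy
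\[
x^Q=\theta^{-1}+\omega x.
\]
For $v$ above $v_0$ we have $w(x)=-1/Q$. Hence $d=e=Q$ and $\hhat_v(x)=G(x)$.

Write $y\equiv z$ if $w(y-z)\ge0$. The map $\phi_t$ respects this relation, since it is additive and has integral coefficients. As $q^j-1\ge q^{j-1}$ for $j\ge1$, we have
\[
\theta^{-1}P(\theta y)\equiv y\qquad\text{whenever }w(y)\ge-1/q.
\]
Let $\alpha\in\F_{q^{\rho+1}}$. By induction, $\phi_{t^m}(\alpha x)\equiv(\alpha x)^{q^{r_0m}}$ for $0\le m<n$. Since $\alpha^Q=\alpha$, one more step gives
\[
\phi_{t^n}(\alpha x)\equiv\theta^{-1}P(\theta\alpha x^Q)=\theta^{-1}P(\alpha+\theta\alpha\omega x)\equiv\theta^{-1}P(\alpha)+\alpha\omega x.
\]
Apply this with $\alpha=1,\omega,\dots,\omega^\rho$ in turn. Only the last of these has $P(\alpha)\ne0$, so $y=\phi_{t^{(\rho+1)n}}(x)$ has $w(y)=-1$. If $w(z)\le-1$, then $w(\phi_t(z))=q^rw(z)+q^\rho-1<w(z)$. Therefore $G(y)=1-(q^\rho-1)/(q^r-1)$, and
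\[
\hhat_v(x)=q^{-r(\rho+1)n}G(y)=\frac{q^r-q^\rho}{q^r-1}\cdot\frac1{d^k}.
\]
Since $d=e$ is arbitrarily large, no exponent smaller than $k$ is valid for this $\phi$.
\end{example}

The extensions in the example are wildly ramified. When $p\nmid e$ the exponent drops to $r/r_0$, as shown in \cite[Theorem 3.8]{Gh}. We deduce this from Lemma~\ref{L:box}. The use of denominators is adapted from \cite[Lemma 3.7]{Gh}.

\begin{theorem}\label{T:tame}
In the setting of Theorem~\ref{T:main}, there is $C'>0$, depending only on $\phi$, such that $\hhat_v(x)\ge C'/(e^{r/r_0-1}d)$ whenever $\hhat_v(x)>0$ and $p\nmid e$.
\end{theorem}

\begin{proof}
Put $D=\prod_{j=1}^r(q^j-1)$ and $\Gamma=\frac1D\Z[1/p]$, so that $N\in\Gamma$. If $z\ne0$ and $w(z)\notin\Gamma$, then the valuations $w(a_j)+q^jw(z)$ of the nonzero terms of $\phi_t(z)$ are distinct and lie outside $\Gamma$. With \eqref{E:terms}, this shows that for such $z$
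\begin{equation}\label{E:grow}
w(\phi_t(z))\notin\Gamma\qquad\text{and}\qquad\ell(\phi_t(z))\ge q^s\ell(z).
\end{equation}

Let $m$ be the least integer with $q^{r_0m}>3HD$. It depends only on $\phi$, so by \eqref{E:hG} we may assume that $G(x)\le q^{-r(\rho+1)m}$. Lemma~\ref{L:box} and \eqref{E:gap} then give $y=\phi_b(x)$ with $b\ne0$, $\deg b\le\rho m$ and
\[
\frac1{q^re}<\ell(y)<\frac1D.
\]
The number $D\ell(y)$ lies in $\frac1e\Z$ and is not an integer. As $p\nmid e$, it does not lie in $\Z[1/p]$, so $w(y)\notin\Gamma$. For $n$ as in \eqref{E:n}, repeated use of \eqref{E:grow} gives $\ell(\phi_{t^n}(y))\ge q^{r_0n}\ell(y)>3H$. Thus $G(\phi_{t^n}(y))>1$ by Lemma~\ref{L:size}(b), and
\[
G(x)>q^{-r\rho m}q^{-rn}>q^{-r\rho m}(3Hq^{2r}e)^{-r/r_0}.
\]
Now apply \eqref{E:hG}.
\end{proof}

In generic characteristic there is no such bound at places above $\infty$ \cite[Example 3.9]{Gh}. At the other places we recover \cite[Theorems 3.10 and 3.11]{Gh}, the first of them with the exponent $k$ above.

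\begin{theorem}\label{T:generic}
Let $\phi$ have generic characteristic. Fix a nonconstant $t\in A$ and write $\phi_t=i(t)\tau^0+\sum_{j=r_0}^ra_j\tau^j$ with $1\le r_0\le r$ and $a_{r_0}a_r\ne0$. Then the conclusions of Theorems~\ref{T:main} and~\ref{T:tame} hold for all $v$ that do not lie above the place $\infty$ of $\Frac(A)$.
\end{theorem}

\begin{proof}
Define $H$, $N$, $s$ and $\ell$ from $a_{r_0},\dots,a_r$ as before. The new coefficient $a_0=i(t)$ has $w(a_0)\ge0$, so the proofs of Lemmas~\ref{L:height} and~\ref{L:size} and of \eqref{E:grow} remain valid. Only the count in Lemma~\ref{L:box} changes, since $\phi_{t^n}$ is now separable and $Z=\ker\phi_{t^n}$ has $q^{rn}$ elements.

Consider the subgroup $Z_0=\{\zeta\in Z:\ell(\zeta)\le0\}$, and choose $\gamma\in\Kalg$ with $w(\gamma)=N$. The polynomial $\gamma^{-1}\phi_t(\gamma X)$ has integral coefficients, and its reduction has degree at least $q^s$. So the reduction of its $n$th iterate $\gamma^{-1}\phi_{t^n}(\gamma X)$ has degree at least $q^{sn}$. By the Newton polygon, this iterate has at least $q^{sn}$ integral roots, and they are distinct. Hence $|Z_0|\ge q^{r_0n}$ and $[Z:Z_0]\le q^{\rho n}$.

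In the proof of Lemma~\ref{L:box}, two of the points $\phi_b(x)-z_b$ therefore lie in the same coset of $Z_0$. This gives $\phi_{b_1-b_2}(x)=z_{b_1}-z_{b_2}+\zeta$ with $\ell(\zeta)\le0$, and the lemma holds as stated. Both theorems follow from it exactly as above.
\end{proof}

The exponent $k$ is attained in generic characteristic as well. Add the term $\theta X$ to $\phi_t(X)$ in Example~\ref{E:sharp}. The computation is unchanged, because $\theta z\equiv0$ when $w(z)\ge-1$, and $\theta z$ does not affect $w(\phi_t(z))$ when $w(z)\le-1$.

\end{document}
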